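\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmG}{Theorem 1}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Wo}{\widehat W^{\mathrm o}}
\newcommand{\step}[2]{\par\smallskip\noindent{\bf Step #1:} {\it #2}\par\smallskip}

\title[A short proof of the boundary cross theorem]
{A short proof of the boundary cross theorem in dimension $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$, $G$ be open subsets of Riemann surfaces which are Jordan-curve-like on sets $A\subset\partial D$, $B\subset\partial G$ of positive length, and let $W$ be the associated cross. By a theorem of Pflug and Nguy\^en, a locally bounded, separately holomorphic function on $W$ with measurable boundary values on $A\times B$ extends holomorphically to a wedge defined by harmonic measures. We give a short proof, based on a version of the Gonchar--Carleman operator with Poisson kernels and on the universal covering map. We also correct some assertions of the original statement about boundary limits.
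\end{abstract}
\maketitle

\section{Introduction}

Boundary cross theorems originate in work of Malgrange--Zerner, Komatsu and Dru\.zkowski; see the survey \cite{nv2}. Gonchar \cite{go1,go2} settled the case of open boundary subsets of Jordan domains. Pflug and Nguy\^en \cite[Theorem A]{pn} passed to measurable boundary sets and to open subsets of Riemann surfaces.

The purpose of this note is to give a short proof of their theorem. It rests on two observations. First, if the Cauchy kernels in Gonchar's integral are replaced by Poisson kernels, then the integrals converge uniformly up to the boundary, and their limit is still holomorphic. The boundary values of the limit can then be read off from Fatou's theorem. Second, the extension is unique, so it descends from the universal covering.

Apart from measure theory and the elementary theory of holomorphic and subharmonic functions, we use only Fatou's theorem, Schwarz reflection and uniformization. Carath\'eodory's theorem enters through the definitions. No cross theorem and no lemma of \cite{pn} is assumed.

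Some assertions of \cite[Theorem A]{pn} about boundary limits are false in degenerate cases. The corrections are listed in Section 3, and Section 8 shows that each is needed. References to \cite{pn} are to the arXiv version.

\section{Preliminaries}

We write $E$ for the open unit disc, $T$ for its boundary, and $|f|_S:=\sup_S|f|$. The letters $X$, $Y$ denote complex manifolds of dimension $1$, countable at infinity. A sequence $z_n\in E$ tends to $t\in T$ {\it angularly} if $z_n\to t$ and $|z_n-t|/(1-|z_n|)$ is bounded.

\subsection{Jordan-curve-like boundaries}
A {\it Jordan domain} is the image of $E$ under a continuous injection $\overline E\to X$. An open set $D\subset X$ is {\it Jordan-curve-like} at $\zeta\in\partial D$ if some Jordan domain containing $\zeta$ meets $\partial D$ in a Jordan arc without its endpoints. Such points form an open subset $\Gamma$ of $\partial D$. Each $\zeta\in\Gamma$ has arbitrarily small open neighborhoods $\Vc$ such that $\Vc\cap\partial D\subset\Gamma$ and $\Vc\cap D$ is one Jordan domain ({\it type 1}) or a disjoint union of two ({\it type 2}).

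Let $\phi$ map $E$ conformally onto one of these domains. It extends to a homeomorphism of the closures. We call $(\phi,I)$ a {\it chart}, where $I:=T\cap\phi^{-1}(\Vc)$. The notions of \cite[Section 2]{pn} are defined through charts:
\begin{itemize}
\item A set $A\subset\Gamma$ is {\it (Jordan-)measurable}, resp.\ {\it null} (of zero length), if $I\cap\phi^{-1}(A)$ is so for every chart. It has {\it positive length} if it is measurable and not null.
\item Measurable functions and null sets on products are defined in the same way by pairs of charts.
\item An {\it angular approach} to $\zeta=\phi(t)$, $t\in I$, is the image of an angular approach to $t$. At a point of type 2, an angular limit has to be attained from both sides.
\end{itemize}
These notions are local, and they may be tested on the charts $(\phi_k,I_k)$ belonging to countably many sets $\Vc$ which cover $\Gamma$. Indeed, changes of charts extend conformally across $T$ by reflection (cf.\ the proof of Lemma \ref{cover}). So the measurable sets and the null sets are those of the completion of the finite Borel measure $\sigma:=\sum_k2^{-k}(\phi_k)_*(\text{arc length on }I_k)$.

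We also need a one-sided notion. A function $h$ on an open subset of $D$ has the {\it boundary values $h^*$ on $A$} if, for every chart and a.e.\ $t\in I\cap\phi^{-1}(A)$, the function $h\circ\phi$ has the angular limit $h^*(\phi(t))$ at $t$. It is understood that $h\circ\phi$ is eventually defined along every angular approach to $t$. Boundary values of continuous functions are measurable.

\subsection{Harmonic measure}
For $A\subset\Gamma$, let $\omega(\cdot,A,D)$ be the supremum of all subharmonic functions $u\le1$ on $D$ with $\limsup_{z\to\zeta}u(z)\le0$ for every $\zeta\in A$. It increases when $A$ shrinks. For an open set $U\subset X$ put
\[
\omega^U:=\omega(\cdot,A\cap U,D\cap U).
\]
This function increases when $U$ shrinks. The set $A^*\subset\overline A$ of {\it locally regular points} consists of all $\zeta\in\Gamma$ at which $\omega^U$ has the angular limit $0$ for every open $U\ni\zeta$.

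Let $D^+:=\{\omega(\cdot,A,D)<1\}$. For measurable $A$, Lemma \ref{cover} will show that $D^+$ is the union of those components of $D$ from which $A$ is seen with positive length.

\subsection{Crosses and extensions}
Let $D\subset X$, $G\subset Y$ be open sets which are Jordan-curve-like on measurable sets $A\subset\partial D$, $B\subset\partial G$. Define $B^*$, $G^+$ and $\omega^V$ (for $V\subset Y$ open) as above. Put
\begin{gather*}
W=\X(A,B;D,G):=((D\cup A)\times B)\cup(A\times(G\cup B)),\\
W^*:=\X(A^*,B^*;D,G),\qquad \omega(z,w):=\omega(z,A,D)+\omega(w,B,G),\\
\Omega:=\{(z,w)\in D\times G:\ \omega(z,w)<1\}.
\end{gather*}
We call $\Omega$ the {\it wedge} of $W$. In an angular limit at a point of $W^*$, each boundary coordinate is approached angularly and each interior coordinate freely. Since $\Omega\subset D^+\times G^+$, such limits make sense only for interior coordinates in $D^+$ or $G^+$, as in \cite{pn}.

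An {\it extension} of $f:W\to\C$ is a function $\hat f\in\Oc(\Omega)$ such that
\begin{itemize}
\item $\hat f(\cdot,w)$ has the boundary values $f(\cdot,w)$ on $A$ for every $w\in G^+$;
\item $\hat f(z,\cdot)$ has the boundary values $f(z,\cdot)$ on $B$ for every $z\in D^+$.
\end{itemize}
We say that $f$ is {\it bounded near} a point of $X\times Y$ if it is bounded on the part of $W$ lying in some neighborhood of that point.

In \cite{pn}, the function $\omega$ and the wedge, denoted there by $\Wo$, are defined with $A^*$, $B^*$ in place of $A$, $B$. By Corollary \ref{cor}, always $\Wo\subset\Omega$, and the definitions agree under the condition
\begin{equation}\tag{R}
A\setminus A^*\ \text{ and }\ B\setminus B^*\ \text{ are null.}
\end{equation}

\subsection{Earlier work and motivation}
The classical result is the following.

\begin{thmG}[Gonchar \cite{go1,go2}]
Suppose that $D,G\subset\C$ are Jordan domains and that $A$, $B$ are nonempty and open in their boundaries. Then every continuous, separately holomorphic function on $W$ extends continuously to $W\cup\Omega$ and holomorphically to $\Omega$.
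\end{thmG}

Gonchar obtains the extension as a limit of Cauchy integrals over $A\times B$ with Carleman's weights (see \cite{ai}). His estimates are locally uniform in $\Omega$. For measurable $A$ and $B$, the difficulty is to identify the boundary values of the limit.

For two discs, this is done in \cite{pn} by means of angular Jordan domains, their Smirnov classes, and the $L^2$ maximal theorem for Cauchy integrals. The general case then requires a mixed cross theorem, proved with doubly orthogonal bases, and two rounds of gluing. Nguy\^en \cite{nv1} later replaced these bases by the Poletsky--Rosay theory of discs, but he takes the case of two discs from \cite{pn}; see \cite[Theorem 4.3]{nv1}. None of these tools is needed below. Boundary cross theorems are also treated in \cite[Chapter 8]{jp}, whose text was not available to us for comparison.

\section{Statement of the main result and outline of the proof}

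\begin{thmA}[cf.\ Pflug--Nguy\^en \cite{pn}]
Let $W=\X(A,B;D,G)$ be as in Subsection 2.3, with $A$ and $B$ of positive length. Assume that $f:W\to\C$ satisfies:
\begin{itemize}
\item[(i)] $f$ is locally bounded, and all slices $f(a,\cdot)|_G$, $a\in A$, and $f(\cdot,b)|_D$, $b\in B$, are holomorphic;
\item[(ii)] $f|_{A\times B}$ is measurable;
\item[(iii)] each $f(a,\cdot)|_G$ has an angular limit $f_1(a,b)$ at a.e.\ $b\in B$, each $f(\cdot,b)|_D$ has an angular limit $f_2(a,b)$ at a.e.\ $a\in A$, and $f_1=f_2=f$ a.e.\ on $A\times B$.
\end{itemize}
Let $A_0$ be the set of $a\in A$ with $f_1(a,\cdot)=f(a,\cdot)$ a.e.\ on $B$, and define $B_0$ symmetrically. Then $f$ has exactly one extension $\hat f\in\Oc(\Omega)$, and the following hold.

\smallskip\noindent
1) There are sets $\tilde A\subset A\cap A^*$ and $\tilde B\subset B\cap B^*$, containing a.e.\ point of these intersections, such that $\hat f$ has the angular limit $f$ everywhere on $(\tilde A\times G^+)\cup(D^+\times\tilde B)$. Under {\rm(R)}, the sets $A\setminus\tilde A$ and $B\setminus\tilde B$ are null, and this property characterizes $\hat f$ in $\Oc(\Omega)=\Oc(\Wo)$.

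\smallskip\noindent
2) If $f$ is bounded, then $|\hat f|\le|f|_{A\times B}^{1-\omega}\,|f|_W^{\omega}$ on $\Omega$.

\smallskip\noindent
3) Let $(a_0,w_0)\in A^*\times G^+$. If $a_0\notin A$, assume that $f$ is bounded near each point of $\{a_0\}\times(G\cup B)$. If $f$ has the limit $\lambda$ at $(a_0,w_0)$, then $\hat f$ has the angular limit $\lambda$ there. The symmetric assertion holds on $D^+\times B^*$.

\smallskip\noindent
4) Let $(a_0,b_0)\in A^*\times B^*$. If this point is not in $W$, assume that $f$ is bounded near it. If $f|_{A\times B}$ has the limit $\lambda$ at $(a_0,b_0)$, then $\hat f$ has the angular limit $\lambda$ there.

\smallskip\noindent
5) Assume {\rm(R)}, and let $f$ be bounded near each point of $W^*\setminus W$. Suppose that $f$ agrees on $(A\cap A^*)\times(B\cap B^*)$ with a continuous function $f^*$ on $A^*\times B^*$. Then the restrictions of $f$ to $(A_0\cap A^*)\times G^+$ and $D^+\times(B_0\cap B^*)$ extend uniquely to continuous functions, also denoted by $f^*$, on $A^*\times G^+$ and $D^+\times B^*$. The function $\hat f$ has the angular limit $f^*$ wherever $f^*$ is defined, and $f_1=f_2=f$ everywhere on $(A_0\cap A^*)\times(B_0\cap B^*)$.
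\end{thmA}

Hypotheses (i)--(iii) are those of \cite{pn}. The conclusions differ from the printed ones in three respects.
\begin{itemize}
\item[(a)] Part 1) in \cite{pn} includes the claim that (R) holds. This is true if all points are of type 1, but not in general (Example 1). Whenever (R) holds, our Parts 1) and 2) are exactly those of \cite{pn}.
\item[(b)] The boundedness assumptions in 3)--5) concern only points outside $W$, and they are automatic for bounded $f$. They are missing in \cite{pn} and cannot be dropped (Example 2).
\item[(c)] Part 5) in \cite{pn} is stated with $A$, $B$ in place of $A_0$, $B_0$, and it claims continuity on all of $W^*$. Both claims fail, even for bounded $f$ (Example 3).
\end{itemize}

By Fubini's theorem, (iii) implies
\begin{itemize}
\item[(iii$'$)] for a.e.\ $a\in A$, the slice $f(a,\cdot)|_G$ has the angular limit $f(a,b)$ at a.e.\ $b\in B$, and symmetrically.
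\end{itemize}
That is, $A\setminus A_0$ and $B\setminus B_0$ are null. We use only (i), (ii) and (iii$'$). These conditions pass to subcrosses and to polynomials in $f$. In auxiliary crosses we allow $A$ or $B$ to be null, in which case the wedge is empty.

Section 4 contains the one-variable facts. The core of the proof is Section 5, which treats bounded functions on a cross of two discs. Section 6 deduces existence, uniqueness and Part 2) in general. Section 7 derives the remaining parts.

\section{Harmonic measure and its level sets}

\subsection{The unit disc}
For $z\in E$ and a measurable set $A\subset T$ put
\[
\mathcal P(z,a):=\frac{1-|z|^2}{|a-z|^2},\qquad
d\mu_z(a):=\mathcal P(z,a)\frac{|da|}{2\pi},\qquad
\omega_A(z):=\mu_z(T\setminus A).
\]
We use Fatou's theorem in the following form \cite[Chapters I, II]{ga}. The Poisson integral of $k\in L^\infty(T)$ has the angular limit $k$ at every Lebesgue point of $k$, hence a.e. A bounded holomorphic function on $E$ has angular limits a.e.\ and is their Poisson integral. In particular, $\omega_A$ has the boundary values $0$ on $A$ and $1$ on $T\setminus A$.

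Parts 1) and 3) of the next lemma correspond to Theorems 4.10 and 5.4 of \cite{pn}, and Part 2) is of Khinchin--Ostrowski type. The proof of 1) uses the same gluing as \cite{pn}. The proof of 3) uses the classical cone argument of Lusin--Privalov and Calder\'on \cite{ca}.

\begin{lem}\label{level}
Let $A\subset T$ be measurable, $0<c\le1$, and $Z:=\{\omega_A<c\}$.

\noindent 1) If $u\le1$ is subharmonic on $Z$ and $\max(u,0)$ has the boundary values $0$ on $A$, then $u\le\omega_A/c$.

\noindent 2) If $h_n\in\Oc(Z)$ are uniformly bounded and have boundary values $h_n^*$ on $A$ which tend to $0$ a.e., then $h_n\to0$ locally uniformly.

\noindent 3) If $h\in\Oc(Z)$ has the boundary values $0$ on $A$, then $h\equiv0$.
\end{lem}

\begin{proof}
1) Put $v:=\max(u-\omega_A/c,0)$ on $Z$ and $v:=0$ on $E\setminus Z$. Then $0\le v\le\max(1-\omega_A/c,0)$. Hence $v$ is subharmonic on $E$ and has the radial limit $0$ a.e.\ on $T\setminus A$. By hypothesis it has this limit a.e.\ on $A$ too. Letting $r\to1$ in $v(z)\le\int_Tv(ra)\,d\mu_{z/r}(a)$ gives $v=0$.

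2) Assume $|h_n|\le1$. Let $K\subset A$ be a measurable set on which $|h_n^*|\le\epsilon_n$, where $0<\epsilon_n\to0$. For large $n$, apply 1) to $K$ and $u=1+\log|h_n|/\log(1/\epsilon_n)$. This gives
\[
|h_n|\le\epsilon_n^{1-\omega_K/c}\qquad\text{on }\{\omega_K<c\}.
\]
By Egorov's theorem, $A\setminus K$ may be taken so small that $\{\omega_K<c\}$ contains a given compact subset of $Z$.

3) Put $C_n(a):=\{z\in E:\ |z-a|<2(1-|z|)<2/n\}$ and
\[
A_n:=\{a\in A:\ C_n(a)\subset Z\text{ and }|h|\le1\text{ on }C_n(a)\}.
\]
The sets $A_n$ are closed in $A$ and increase to almost all of $A$. Fix $\delta$ with $0<\delta<\min(c,\frac1{4\pi})$.

For $z\ne0$, the arc $\{a\in T:|z-a|<2(1-|z|)\}$ has length at least $2(1-|z|)$, and $\mathcal P(z,\cdot)\ge\frac1{4(1-|z|)}$ on it. So its $\mu_z$-measure is at least $\frac1{4\pi}$, and it meets $A_n$ if $\omega_{A_n}(z)<\delta$. Therefore $|h|\le1$ on $\{\omega_{A_n}<\delta,\ |z|>1-1/n\}$. The rest of $\{\omega_{A_n}<\delta\}$ is relatively compact in $Z$. Thus $h$ is bounded on $\{\omega_{A_n}<\delta\}$, and it vanishes there by 2), applied to a constant sequence. Letting $n\to\infty$, we get $h=0$ on $\{\omega_A<\delta\}$.

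Finally, let $u$ be the indicator function of the union of the components of $Z$ on which $h\not\equiv0$. It vanishes on $\{\omega_A<\delta\}$, so 1) gives $u\le\omega_A/c<1$. Hence $u=0$.
\end{proof}

\subsection{The universal covering}
Let $D\subset X$ be open and $A\subset\Gamma$ measurable. On a component of $D$ which contains no image $\phi(E)$ of a chart, we have $\omega(\cdot,A,D)\equiv1$. On the other components we lift the harmonic measure to the disc, in the classical way.

\begin{lem}\label{cover}
Each component $D_0$ of $D$ containing the image of a chart has a universal covering $\pi:E\to D_0$. It extends continuously to $E\cup\Gamma'$, where $\Gamma'\subset T$ is open and invariant under deck transformations, and $\pi(\Gamma')\subset\Gamma$. With the notation $S':=\pi^{-1}(S)$ for $S\subset\Gamma$, the following hold.

\noindent 1) If $S$ is measurable (resp.\ null), then so is $S'$. A function $h$ has the boundary values $h^*$ on $S$ if and only if, for each $D_0$, the function $h\circ\pi$ has the boundary values $h^*\circ\pi$ on $S'$.

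\noindent 2) $\omega(\cdot,A,D)\circ\pi=\omega_{A'}$.

\noindent 3) Let $K\subset A'$ be compact and $0<c<1$. Then $P:=\pi(K\cup\{\omega_K\le c\})$ is compact, and for every open $U\supset P$,
\[
\omega(\cdot,\pi(K),D\cap U)\circ\pi\le\omega_K/c\qquad\text{on }\{\omega_K<c\}.
\]
\end{lem}

\begin{proof}
Since $D_0$ is not compact, its universal covering $\pi$ is defined on $E$ or on $\C$. Let $(\phi,I)$ be a chart with image in $D_0$, and let $\psi$ be a lift, so that $\pi\circ\psi=\phi$. As $z\to t\in I$, the point $\phi(z)$ leaves every compact subset of $D_0$. Hence $\psi(z)$ leaves every compact subset of the covering surface. If this surface were $\C$, then $1/\psi$ would tend to $0$ on $I$ and would vanish identically by reflection. So the surface is $E$, and $|\psi|\to1$ on $I$.

By reflection, $\psi$ extends holomorphically across $I$. Since $\psi(E)\subset E$ and $\psi(I)\subset T$, its derivative has no zero on $I$. So $\psi$ maps a neighborhood of each $t\in I$ in $\overline E$ onto a neighborhood of $\psi(t)$ in $\overline E$. It preserves measurable sets, null sets and angular approach in both directions, and $\pi=\phi\circ\psi^{-1}$ near $\psi(t)$.

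Let $\Gamma'$ be the union of the sets $\psi(I)$ over all such charts and all lifts. The last formula extends $\pi$ continuously to $\Gamma'$. It also proves 1), because countably many of these neighborhoods cover $\Gamma'$, resp.\ a given $I$.

2) If $u$ is a competitor in the definition of $\omega(\cdot,A,D)$, then $u\circ\pi\le\omega_{A'}$ by Lemma \ref{level}\,1). Conversely, let $O\supset A$ be open in $\Gamma$. The set $O'$ is open and invariant under deck transformations. Hence $\omega_{O'}=v\circ\pi$ for a harmonic function $v$ on $D_0$, which we extend by $0$ to $D$. In each chart with image in $D_0$ we have $v\circ\phi=\omega_{O'}\circ\psi$. So $v$ has the unrestricted limit $0$ at each point of $O$, and $v\le\omega(\cdot,A,D)$.

By the outer regularity of $\sigma$, there is a decreasing sequence of such sets $O_n$ with $\bigcap O_n\setminus A$ null. Then $\omega_{O_n'}\to\omega_{A'}$ by 1), which proves 2).

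3) The set $K\cup\{\omega_K\le c\}$ is compact, because $\omega_K\to1$ at each point of $T\setminus K$. Now apply Lemma \ref{level}\,1) to $u\circ\pi$, where $u$ is any competitor for $\omega(\cdot,\pi(K),D\cap U)$.
\end{proof}

For $D=E$ we take $\pi=\mathrm{id}$ and find $\omega(\cdot,A,E)=\omega_A$.

\begin{cor}\label{cor}
1) Lemma \ref{level} holds for every pair $(D,A)$, with $\omega(\cdot,A,D)$ in place of $\omega_A$.

\noindent 2) Changing $A$ by a null set changes neither $\omega(\cdot,A,D)$ nor $A^*$. The set $A^*\setminus A$ is null. Hence $\omega(\cdot,A^*,D)\ge\omega(\cdot,A,D)$, with equality if $A\setminus A^*$ is null.

\noindent 3) The set $A\setminus A^*$ is null if all points of $A$ are of type 1, or if $A$ is open in $\Gamma$.
\end{cor}

\begin{proof}
Part 1) and the first assertion of 2) follow by lifting. By Lemma \ref{cover}, $\omega(\cdot,A,D)$ has the boundary values $1$ on $\Gamma\setminus A$, so $A^*\setminus A$ is null. Likewise, $\omega^U$ has the boundary values $0$ on $A\cap U$. Letting $U$ run through a countable base gives 3) for points of type 1. If $A$ is open, the proof of Lemma \ref{cover}\,2) shows that $\omega^U\to0$ at each point of $A\cap U$.
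\end{proof}

\section{The Gonchar--Carleman operator with Poisson kernels}

In the next proof the weights, the telescoping in Step 1 and the use of powers in Step 4 come from Gonchar's method \cite{go1,go2}; see also \cite[Sections 5, 6]{pn}. The change of kernel makes Step 1 uniform up to the boundary, at the price of the short Step 2. We know of no earlier use of it for this problem.

\begin{thm}\label{core}
Let $D=G=E$, and let $f$ satisfy {\rm(i), (ii), (iii$'$)} with $M:=|f|_W<\infty$. Put $m:=|f|_{A\times B}$. Then $f$ has an extension $\hat f$, and $|\hat f|\le m^{1-\omega}M^\omega$.
\end{thm}

\begin{proof}
Choose $p,q\in\Oc(E)$ with $|p|=e^{-\omega_A}$ and $|q|=e^{-\omega_B}$. We identify bounded holomorphic functions with their angular limits on $T$. For $z,w\in E$ write
\[
x=x(a):=p(a)/p(z),\qquad y=y(b):=q(b)/q(w),\qquad\omega=\omega(z,w).
\]
Then $|x|\le e$ and $x(z)=1$. Moreover, $|x|=e^{\omega_A(z)}$ a.e.\ on $A$, and $|x|=e^{\omega_A(z)-1}$ a.e.\ on $T\setminus A$. For a bounded $h\in\Oc(E)$, the Poisson formula $h(z)=\int_Tx^Nh\,d\mu_z$ therefore gives
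\begin{equation}\label{carleman}
\Big|h(z)-\int_Ax^Nh\,d\mu_z\Big|\le e^{-N(1-\omega_A(z))}|h|_E,\qquad N=0,1,2,\dots
\end{equation}
The same holds for $y$, $B$ and $w$. Define smooth functions on $E\times E$ by
\[
F_N(z,w):=\iint_{A\times B}x^Ny^Nf(a,b)\,d\mu_z(a)\,d\mu_w(b).
\]

\step{1}{The functions $F_N$ converge on $\Omega$ to a function $\hat f$, and}
\begin{equation}\label{rate}
|\hat f-F_N|\le\frac{28M}{1-\omega}\,e^{-N(1-\omega)}.
\end{equation}
Split $F_{N+1}-F_N$ into two integrals according to
\[
x^{N+1}y^{N+1}-x^Ny^N=(x-1)x^N\,y^{N+1}+(y-1)y^N\,x^N.
\]
In the first one, integrate first in $a$ and apply \eqref{carleman} to $h=(x-1)f(\cdot,b)$, which vanishes at $z$. This bounds the integral by
\[
(e+1)Me^{-N(1-\omega_A(z))}e^{(N+1)\omega_B(w)}\le e(e+1)Me^{-N(1-\omega)}.
\]
Integrating first in $b$, we bound the second one by $(e+1)Me^{-N(1-\omega)}$. Thus $|F_{N+1}-F_N|\le14Me^{-N(1-\omega)}$. Summation gives \eqref{rate}, since $1-e^{-s}\ge s/2$ for $0\le s\le1$.

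\step{2}{The function $\hat f$ is holomorphic.}
From $\mathcal P(z,a)=\frac a{a-z}+\frac{\bar za}{1-\bar za}$ we obtain, for $a\in T$,
\[
\frac{\partial\mathcal P}{\partial\bar z}(z,a)=\frac a{(1-\bar za)^2}
=\frac{a-z}{1-\bar za}\cdot\frac{\mathcal P(z,a)}{1-|z|^2}.
\]
The weight $x^Ny^N$ is holomorphic in $(z,w)$. Differentiate under the integral sign and apply \eqref{carleman} to $h(a)=\frac{a-z}{1-\bar za}f(a,b)$, which again vanishes at $z$. We get
\[
\Big|\frac{\partial F_N}{\partial\bar z}\Big|\le\frac{M}{1-|z|^2}\,e^{-N(1-\omega)},
\]
and likewise for $\bar w$. So $F_N\to\hat f$ and $\bar\partial F_N\to0$ locally uniformly on $\Omega$. Hence $\hat f\in\Oc(\Omega)$.

\step{3}{The function $\hat f$ is an extension of $f$.}
Fix $w$ with $s:=1-\omega_B(w)>0$, and put $k_N(a):=\int_By^Nf(a,b)\,d\mu_w(b)$. By Fatou's theorem,
\[
F_N(z,w)=p(z)^{-N}\int_Ap^Nk_N\,d\mu_z
\]
has the angular limit $k_N(a)$ at a.e.\ $a\in A$. By (iii$'$) and \eqref{carleman}, we have $|k_N(a)-f(a,w)|\le Me^{-Ns}$ for a.e.\ $a\in A$. Also, $1-\omega(\cdot,w)$ has the boundary values $s$ on $A$. So \eqref{rate} yields, for a.e.\ $a\in A$ and all $N$,
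\[
\limsup_{z\to a\text{ angularly}}|\hat f(z,w)-f(a,w)|\le(1+28/s)Me^{-Ns}.
\]
Let $N\to\infty$. The other variable is treated symmetrically.

\step{4}{Proof of the estimate.}
If $m=0$, then all $F_N$ vanish. Let $m>0$. By Lemma \ref{level}\,3), applied to the slices of $\Omega$, the extension just constructed for $f^k$ equals $\hat f^k$. Since $|F_N|\le me^{N\omega}$, inequality \eqref{rate} for $f^k$ gives
\[
|\hat f|^k\le m^ke^{N\omega}+\frac{28M^k}{1-\omega}\,e^{-N(1-\omega)}.
\]
For $N=\lceil k\log(M/m)\rceil$, the right side is at most $\big(e+\frac{28}{1-\omega}\big)(m^{1-\omega}M^\omega)^k$. Take $k$th roots and let $k\to\infty$.
\end{proof}

\section{Proof of Theorem A: existence, uniqueness and Part 2)}

For fixed $w\in G^+$, the slice of $\Omega$ is the level set $\{\omega(\cdot,A,D)<1-\omega(w,B,G)\}$. So by Lemma \ref{level}\,3) and Corollary \ref{cor}, a function on any cross has at most one extension. Existence is proved in two steps.

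\step{1}{Descent from the universal covering.}
Let $\pi$ and $\rho$ be the coverings of a component $D_0$ of $D$ and a component $G_0$ of $G$ given by Lemma \ref{cover}. Put $g(z,w):=f(\pi(z),\rho(w))$ on $\X(A',B';E,E)$. The local formula $\pi=\phi\circ\psi^{-1}$ shows that $g$ satisfies (i), (ii) and (iii$'$). By Lemma \ref{cover}\,2), the wedge of the lifted cross is the preimage of $\Omega$.

Suppose that $g$ has an extension $\hat g$. Let $\gamma$, $\eta$ be deck transformations of $\pi$, $\rho$. They are M\"obius maps, so $\hat g(\gamma(z),\eta(w))$ is an extension of $g(\gamma(z),\eta(w))=g(z,w)$. By uniqueness it equals $\hat g$. Hence $\hat g$ descends to a holomorphic function on $\Omega\cap(D_0\times G_0)$. If this holds for all pairs $D_0$, $G_0$, we obtain a function $\hat f\in\Oc(\Omega)$, and it is an extension of $f$ by Lemma \ref{cover}\,1).

By Theorem \ref{core}, this proves existence and Part 2) for bounded $f$ on an arbitrary cross. It also reduces existence for general $f$ to the case of two discs.

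\step{2}{Locally bounded functions on a cross of two discs.}
Choose increasing sequences of compact sets $K_n\subset A$ and $L_n\subset B$ which exhaust $A$ and $B$ up to null sets. Put $c_n:=n/(n+1)$. The open sets
\[
\Omega_n:=\{(z,w)\in E\times E:\ \omega_{K_n}(z)+\omega_{L_n}(w)<c_n\}
\]
increase to $\Omega$. Fix $n$, and let $P$, $Q$ be the compact sets that Lemma \ref{cover}\,3) associates with $(K_n,c_n)$ and $(L_n,c_n)$. The set $(P\times L_n)\cup(K_n\times Q)$ is a compact subset of $W$. So there are open sets $U\supset P$ and $V\supset Q$ such that $f$ is bounded on $\X(K_n,L_n;E\cap U,E\cap V)$.

By Step 1, the restriction of $f$ to this cross has an extension $\hat f_n$. By Lemma \ref{cover}\,3), its domain contains $\Omega_n$. Lemma \ref{level}\,3), applied to $K_n$ and the slices of $\Omega_n$, gives $\hat f_{n+1}=\hat f_n$ on $\Omega_n$. So the functions $\hat f_n|_{\Omega_n}$ define $\hat f\in\Oc(\Omega)$.

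If $\omega_B(w)<1$, then $\omega_{L_n}(w)<c_n$ for large $n$. For these $n$, the function $\hat f(\cdot,w)$ has the boundary values $f(\cdot,w)$ on $K_n$. Hence it has them on $A$. By symmetry, $\hat f$ is an extension of $f$.\hfill$\square$

\section{Proof of Theorem A: angular limits}

Parts 1) and 3)--5) follow by localization, along the lines of \cite[Section 6]{pn}. We use Lemma \ref{level} in the general form given by Corollary \ref{cor}. Removing null sets from $A$ and $B$ does not change $\Omega$, $\hat f$, $A^*$ or $B^*$.

For open sets $U\subset X$ and $V\subset Y$, the set $W\cap(U\times V)$ is a cross. Its wedge $\{\omega^U(z)+\omega^V(w)<1\}$ lies in $\Omega$, and the restriction of $\hat f$ is the extension of the restriction of $f$. So Part 2) applies to these restrictions.

\step{1}{Proof of Part 4).}
We may remove $a_0$ from $A$. There is an $M$ such that, for each $\epsilon>0$ and all small enough $U\ni a_0$ and $V\ni b_0$, we have $|f-\lambda|\le M$ on $W\cap(U\times V)$ and $|f-\lambda|\le\epsilon$ on $(A\cap U)\times(B\cap V)$. Then
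\[
|\hat f(z,w)-\lambda|\le\epsilon^{1-\tau}M^\tau\qquad\text{if }\tau:=\omega^U(z)+\omega^V(w)<1.
\]
Since $\tau\to0$ as $(z,w)\to(a_0,b_0)$ angularly, Part 4) follows.

\step{2}{Let $(a_0,w_0)\in A^*\times G^+$, and let $f$ be bounded near each point of $\{a_0\}\times(G\cup B)$. Then there are an open set $V\ni w_0$ and constants $M>0$ and $c$, with $\omega^V(w_0)<c<1$, such that for all small open $U\ni a_0$,}
\begin{equation}\label{box}
|f|\le M\ \text{ on }W\cap(U\times V),\qquad
|\hat f|\le M\ \text{ on }\{\omega^U<1-c\}\times\{\omega^V<c\}.
\end{equation}
Write $w_0=\rho(\xi)$, where $\rho$ is the covering of the component containing $w_0$. Choose a compact set $L\subset B'$ and a number $c'$ with $\omega_L(\xi)<c'<1$. Lemma \ref{cover}\,3) gives a compact set $Q\subset G\cup B$ such that $\omega^V(w_0)<1$ for every open $V\supset Q$. By the compactness of $\{a_0\}\times Q$, the first bound in \eqref{box} holds for one such $V$ and all small $U$. The second bound follows from Part 2).

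\step{3}{Proof of Part 3).}
Step 2 applies, by (i) if $a_0\in A$ and by assumption otherwise. Given $\epsilon>0$, take $U$ and a neighborhood $V_0\subset\{\omega^V<c\}$ of $w_0$ so small that $|f-\lambda|\le\epsilon$ on $((A\cap U)\setminus\{a_0\})\times V_0$. Lemma \ref{level}\,1) for the pair $(D\cap U,A\cap U)$ gives
\[
|\hat f(z,w)-\lambda|\le\epsilon+(M+|\lambda|)\frac{\omega^U(z)}{1-c}
\qquad\text{if }\omega^U(z)<1-c,\ w\in V_0.
\]
It remains to recall that $\omega^U$ has the angular limit $0$ at $a_0$.

\step{4}{Proof of Part 1).}
Let $S$ be the set of $(a,b)\in A\times B$ such that $f(z_n,b)\to f(a,b)$ whenever $z_n\in D^+$ tends angularly to $a$. For $z\in D^+$, the function $f(z,\cdot)$ is measurable on $B$, since it consists of the boundary values of $\hat f(z,\cdot)$. By continuity in $z$, the condition defining $S$ can be tested on a countable dense subset of $D^+$, with countably many charts and apertures. So $S$ is measurable.

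For each $b\in B_0$ we have $(a,b)\in S$ for a.e.\ $a\in A$. By Fubini's theorem,
\[
\tilde A:=\{a\in A_0\cap A^*:\ (a,b)\in S\text{ for a.e.\ }b\in B\}
\]
contains a.e.\ point of $A\cap A^*$.

Let $(a_0,w_0)\in\tilde A\times G^+$, and let $z_n\to a_0$ angularly. With $U$, $V$ as in Step 2, we have $\omega^U(z_n)<1-c$, and so $z_n\in D^+$, for large $n$. The functions $\hat f(z_n,\cdot)-f(a_0,\cdot)$ are then bounded by $2M$ on $\{\omega^V<c\}$. Their boundary values $f(z_n,\cdot)-f(a_0,\cdot)$ on $B\cap V$ tend to $0$ a.e. By Lemma \ref{level}\,2), these functions tend to $0$ uniformly near $w_0$. So $\hat f$ has the angular limit $f(a_0,w_0)$ at $(a_0,w_0)$. The set $\tilde B$ is obtained symmetrically.

Under (R), every function in $\Oc(\Omega)$ with property 1) is an extension of $f$, and hence equals $\hat f$.

\step{5}{Proof of Part 5).}
Replace $A$, $B$ by $A_0\cap A^*$, $B_0\cap B^*$. By (R), this removes only null sets. Now $W\subset W^*$, the set $A$ is dense in $A^*$, and Step 2 applies to every $(a_0,w_0)\in A^*\times G^+$.

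Let $a_n,a_n'\in A$ tend to $a_0$. For large $n$, the functions $f(a_n,\cdot)-f(a_n',\cdot)$ are bounded by $2M$ on $G\cap V$. Their boundary values on $B\cap V$ tend to $0$ by the continuity of $f^*$. By Lemma \ref{level}\,2), they tend to $0$ uniformly near $w_0$. Thus $f(a,\cdot)$ converges uniformly near $w_0$ as $A\ni a\to a_0$. It follows that $f|_{A\times G^+}$ has a unique continuous extension $f^*$ to $A^*\times G^+$. The same holds on $D^+\times B^*$.

By Parts 3) and 4), $\hat f$ has the angular limit $f^*$ on these two sets and on $A^*\times B^*$. Finally, let $(a,b)\in A\times B$. In the angular limit $\hat f(z,w)\to f(a,b)$, let first $z\to a$ and then $w\to b$. This shows that $f_1(a,b)$ exists and equals $f(a,b)$. The opposite order gives $f_2(a,b)=f(a,b)$. The proof of Theorem A is complete.\hfill$\square$

\section{Examples and concluding remarks}

The following examples justify the corrections (a)--(c) of Section 3. They are not used in the proof.

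\smallskip\noindent{\bf Example 1.}
By \cite{bcgj}, the harmonic measures of the two sides of a closed Jordan curve are mutually singular if its set of tangent points has zero linear measure. The von Koch snowflake is such a curve. Let $D$ be its complement in the Riemann sphere. Let $A$ be a Borel subset of the curve with full harmonic measure from one side and zero harmonic measure from the other. Then $A$ has positive length. But $\omega(\cdot,A,D)\equiv1$ on the second side, so $A^*=\varnothing$. Hence no subset $\tilde A$ of $A\cap A^*$ makes $A\setminus\tilde A$ null.

\smallskip\noindent{\bf Example 2.}
Let $D=G=E$, $A=T\setminus\{1\}$, $B=T$, and
\[
f(z,w):=(1-z)\exp\frac{1+z}{1-z}.
\]
Then (i)--(iii) hold, $A^*=T$, and $\hat f$ is given by the same formula on $\Omega=E\times E$. We have $|f(a,w)|=|1-a|\to0$ as $A\ni a\to1$, whereas $\hat f(r,w)\to\infty$ as $r\nearrow1$. So 3), 4) and 5) fail without the boundedness assumptions.

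\smallskip\noindent{\bf Example 3.}
Let $D=G=E$ and $A=B=T$. Put $f:=1$ on $\{1\}\times E$ and $f:=0$ on the rest of $W$. Then (i)--(iii) hold and $f|_{A\times B}=0$, but $f_1(1,\cdot)=1$. So exceptional slices must be excluded in 5).

Next, let $D$ be the upper half-plane, $G=E$ and $B=T$. The discs $\Delta_n:=\{|z-2^{-n}|<4^{-n}\}$, $n\ge2$, are disjoint. Put
\[
A:=[-1,1]\setminus\bigcup_{n\ge2}\Delta_n,\qquad
f(z,w):=h(z):=\sum_{n\ge2}\frac{8^{-n}}{z-2^{-n}+i8^{-n}}.
\]
On $\overline D$, the $n$th term is bounded by $1$, and outside $\Delta_n$ it is bounded by $2^{-n}$. So $h$ is bounded, $h$ is continuous on $\overline D\setminus\{0\}$, and $h|_A$ is continuous. Moreover, $A^*\subset A$, and $0\in A^*$ because $0$ is a density point of $A$. All hypotheses of 5) hold. But $h(2^{-n}+i8^{-n})\to h(0)-i/2$, so $f|_{W^*}$ is discontinuous at each point of $\{0\}\times T$.

\smallskip
We close with a remark. The proofs of Parts 3) and 4) use the angular approach only through the facts that $\omega^U\to0$ and $\omega^V\to0$. If $A$ and $B$ are open, these limits are unrestricted at their points. So for continuous $f$, the function $\hat f$ has the unrestricted limit $f$ at every point of $\X(A,B;D^+,G^+)$. In particular, we have also proved Theorem 1.

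\end{document}
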